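\documentclass[11pt]{article}
\usepackage{amsfonts, amsmath, amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\scp}[2]{\left\langle #1, #2 \right\rangle}
\newcommand{\step}[2]{\par\smallskip\noindent\textit{Step #1: #2.} }
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{N\'eel walls of prescribed winding number: uniform existence,
non-existence, and monotonicity of the phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a nonlocal Allen--Cahn type energy for maps $\R\to\Ss^1$, which
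describes N\'eel walls in a thin film under an applied field $h=\cos\alpha$.
Ignat and Moser showed that minimisers of winding number $\ell-\alpha/\pi$
exist if $h$ exceeds a threshold depending on $\ell\in\N$. We prove that
existence for one $\ell\ge2$ implies existence for all larger $\ell$, and we
give an explicit range of fields that works for every $\ell$. We also prove
their two non-existence conjectures: the winding numbers $\ell$ and
$\ell+\alpha/\pi$ admit no minimiser for any $h\in[0,1)$, and
$\ell-\alpha/\pi$ admits none for $\ell\ge2$ and small $h$, uniformly in
$\ell$. Finally, every non-constant critical point has a strictly monotone
phase.
\end{abstract}

\section{Introduction}

The magnetisation of a soft ferromagnetic film typically changes direction
across thin layers known as N\'eel walls. Neighbouring walls interact through
the stray field, and this interaction may or may not bind them into a single
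structure. We investigate when it does, in the one-dimensional model of Ignat
and Moser \cite{IM17,IM19}. The physical background is explained in
\cite{DKMO}.

\subsection{The model}

Let $h\in[0,1]$ and $\alpha=\arccos h$. The energy of
$m=(m_1,m_2)\in H^1_\loc(\R;\Ss^1)$ is
\[
E_h(m)=\frac12\int_\R\left(|m'|^2+(m_1-h)^2\right)dx
+\frac1{4\pi}\int_\R\int_\R\frac{(m_1(s)-m_1(t))^2}{(s-t)^2}\,ds\,dt .
\]
The three terms are the exchange energy, the anisotropy energy (including the
applied field), and the stray field energy.

\subsection{N\'eel walls and winding number}

If $E_h(m)<\infty$ and $m=(\cos\phi,\sin\phi)$ with a continuous phase $\phi$,
then $\phi$ has limits in $2\pi\Z\pm\alpha$ at both ends of $\R$. We set
\[
\deg(m)=\frac{\phi(+\infty)-\phi(-\infty)}{2\pi}\in\Z+\{0,\pm\alpha/\pi\}.
\]
Let $\A_h(d)$ be the set of finite energy maps of winding number $d$, and let
$\E_h(d)$ be the infimum of $E_h$ over this set. By symmetry, only $d>0$ needs
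to be considered.

For $h<1$ there are two kinds of walls. A small wall passes through $(1,0)$
and has winding number $\alpha/\pi$. A large wall passes through $(-1,0)$ and
has winding number $1-\alpha/\pi$. Higher winding numbers force the two kinds
to alternate. For $\ell\in\N=\{1,2,\dots\}$, both outermost walls are large if
$d=\ell-\alpha/\pi$, both are small if $d=\ell+\alpha/\pi$, and there is one
of each kind if $d=\ell$.

\subsection{Known results and objective of the paper}

Minimisers exist for $d=\alpha/\pi$ and $d=1-\alpha/\pi$ \cite{Me,CM,IM17}.
In \cite{IM17} it is proved that $\E_h(1)$ is not attained for any $h\in[0,1)$
and that $\E_h(2-\alpha/\pi)$ is attained for $h$ close to $1$. The same paper
states three conjectures for $\ell\in\N$.
\begin{itemize}
\item[(C1)] If $h\in[0,1)$, then neither $\E_h(\ell)$ nor
$\E_h(\ell+\alpha/\pi)$ is attained.
\item[(C2)] $\E_h(\ell-\alpha/\pi)$ is attained if $h$ is close to $1$.
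\item[(C3)] If $\ell\ge2$, then $\E_h(\ell-\alpha/\pi)$ is not attained if $h$
is close to $0$.
\end{itemize}
The main theorem of \cite{IM19} establishes (C2) for $h\in(H_\ell^-,1]$, with
no control of the dependence of $H_\ell^-$ on $\ell$. That paper also obtains
(C1) for $h$ above another threshold depending on $\ell$, and it asks whether
minimisers have a monotone phase. The subsequent work \cite{IM22} analyses
corresponding questions for a renormalised energy of point-like walls, which
arises when the weight of the exchange energy tends to $0$. To our knowledge,
(C1), (C3), and the monotonicity question have remained open for $E_h$. Our
objective is to settle them and to remove the dependence on $\ell$ from (C2).

\subsection{Main results}

\begin{theorem}[Existence]\label{thm:existence}
\begin{enumerate}
\item For every $h\in[0,1)$ there is $\ell_*(h)\in\{2,3,\dots\}\cup\{\infty\}$
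such that, for $\ell\ge2$, the infimum $\E_h(\ell-\alpha/\pi)$ is attained if
and only if $\ell\ge\ell_*(h)$.
\item If $\cos\frac1{10}\le h\le1$, then $\E_h(\ell-\alpha/\pi)$ is attained
for every $\ell\in\N$.
\end{enumerate}
\end{theorem}

In particular, the optimal thresholds $H_\ell^-$ are non-increasing in
$\ell\ge2$. Longer chains of walls are at least as easy to bind as shorter
ones.

\begin{theorem}[Non-existence]\label{thm:non-existence}
\begin{enumerate}
\item For all $h\in[0,1)$ and $\ell\in\N$,
\begin{align*}
\E_h(\ell)&=\E_h(\ell-\alpha/\pi)+\E_h(\alpha/\pi),\\
\E_h(\ell+\alpha/\pi)&=\E_h(\ell-\alpha/\pi)+2\E_h(\alpha/\pi),
\end{align*}
and neither $\E_h(\ell)$ nor $\E_h(\ell+\alpha/\pi)$ is attained.
\item There is $H_0>0$ such that for all $h\in[0,H_0]$ and all $\ell\ge2$,
\[
\E_h(\ell-\alpha/\pi)=\ell\,\E_h(1-\alpha/\pi)+(\ell-1)\,\E_h(\alpha/\pi),
\]
and this infimum is not attained.
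\end{enumerate}
\end{theorem}

\begin{theorem}[Structure]\label{thm:structure}
Let $h\in[0,1]$ and let $m=(\cos\phi,\sin\phi)$ be a non-constant critical
point of $E_h$ with finite energy. Then $\phi'$ vanishes nowhere. If $h<1$,
then moreover $\deg(m)\notin\Z$.
\end{theorem}

Thus the sign pattern of $m_1-h$ found in \cite[Theorem 4]{IM19} for $h$ near
$1$ holds whenever a minimiser exists. Theorem~\ref{thm:structure} also shows
that monotonicity, which is a hypothesis in the uniqueness theorem of Muratov
and Yan \cite{MY} for single walls, is automatic at finite energy.

We do not decide whether the set of fields for which $\E_h(\ell-\alpha/\pi)$
is attained is an interval, nor whether composite minimisers are unique. The
number $\frac1{10}$ is not optimal.

\subsection{Method and relation to other work}

The proofs in \cite{IM19} use the fact that a small wall contributes little to
$\int|m_1-h|$ when $h$ is near $1$. For general $h$ we need a substitute. We
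show that the \emph{mass} $\int(m_1-h)$ of a minimiser with small outermost
walls is at least that of a single small wall, and similarly, with the
opposite sign, for large walls. The mass is minus the derivative of the
minimal energy with respect to $h$. It follows that any energy gained by
binding the outer small walls would persist as $h\nearrow1$, where no gain is
possible. This proves (C1). Theorem~\ref{thm:existence} then comes from the
concavity of $\ell\mapsto\E_h(\ell)$.

Several of the tools have a history. The function behind
Theorem~\ref{thm:structure} is a variant of the one in the Hamiltonian and
Modica-type estimates of Cabr\'e and Sol\`a-Morales \cite{CSM} and Cabr\'e and
Sire \cite{CS}, with a weight that absorbs the anisotropy. Its use here was
also suggested by Smirnov's primitive of a squared observable in the Ising
model \cite{Sm}. Reflection at a wall is used in \cite[Lemma 3.2]{IM17} to
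prove symmetry. It is an instance of reflection positivity \cite{FILS}, and
our reduction to a periodic problem is in the spirit of \cite{GLL}. The
rearrangement in Lemma~\ref{lem:lens} is related to polarisation \cite{BS}.
The convexity of the energy in $m_1$ is exploited in \cite{IM16,MY}, and the
splitting of $m_1-h$ into attracting and repelling pieces comes from
\cite{IM17,IM19}.

\section{Preliminaries}

From now on we allow negative fields as well, with
$\alpha=\arccos h\in[0,\pi)$. This costs nothing, since $E_{-h}(-m)=E_h(m)$,
and it lets us treat both kinds of walls at once.

\subsection{The stray field energy and the Euler--Lagrange equation}

Let $\Lambda=(-d^2/dx^2)^{1/2}$ and $\scp{f}{\tilde f}=\int f\Lambda\tilde f\,dx$.
If $f,\tilde f\in H^1(\R)$ and $f\tilde f=0$, then
\begin{equation}\label{eq:cross}
\scp{f}{\tilde f}=-\frac1\pi\int_\R\int_\R\frac{f(s)\tilde f(t)}{(s-t)^2}\,ds\,dt .
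\end{equation}
Given $m$ of finite energy, we always write
\[
f=m_1-h\in H^1(\R),\qquad g=f+\Lambda f\in L^2(\R),
\]
and $v(x,y)$ denotes the Poisson extension of $f$ to
$\R^2_+=\R\times(0,\infty)$. Then $v_y(x,0)=-\Lambda f(x)$, and the stray field
energy equals $\frac12\scp ff=\frac12\int_{\R^2_+}|\nabla v|^2$. Every other
extension of $f$ has a strictly larger Dirichlet integral.

A critical point is a map of finite energy whose phase solves
\begin{equation}\label{eq:EL}
\phi''=-g\sin\phi .
\end{equation}
By induction, \eqref{eq:EL} gives $\phi',f\in H^k(\R)$ for every $k$. Hence $v$
is smooth up to the boundary, $v$ and its derivatives tend to $0$ at infinity,
and the Fourier representation of $v$ yields
\begin{equation}\label{eq:decay}
|\nabla^kv(x,y)|\le C_k(1+y)^{-k-1/2},\qquad k=0,1,2,\dots
\end{equation}

\subsection{Alternating walls}

The function $\theta=\arccos m_1$ belongs to $H^1_\loc(\R;[0,\pi])$ and
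satisfies $|\theta'|=|m'|$ almost everywhere. So the energy depends only on
$m_1$, and we may define competitors by prescribing $\theta$ or $m_1$.

For $|h|<1$ and $N\in\N$, let $\B_h(N)$ be the set of finite energy maps for
which there are points $a_1<\dots<a_N$ with $m_1(a_n)=(-1)^{n-1}$. Define
\[
F_N(h)=\inf_{\B_h(N)}E_h .
\]
If the signs at the points $a_n$ are reversed, the infimum becomes $F_N(-h)$.

Any $m\in\B_h(N)$ can be \emph{unfolded} without changing $m_1$. Set
$\phi=-\theta$ on $(-\infty,a_1)$. On $(a_n,a_{n+1})$, with $a_{N+1}=\infty$,
set $\phi=(n-1)\pi+\theta$ for odd $n$ and $\phi=n\pi-\theta$ for even $n$.
The resulting map has winding number $(N-1)/2+\alpha/\pi$ if $N$ is odd and
$N/2$ if $N$ is even. Conversely, by the intermediate value theorem, every map
of this winding number lies in $\B_h(N)$, possibly after reversing $x$ or (for
$h=0$) replacing $m$ by $-m$. Thus for $h\in[0,1)$,
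\begin{equation}\label{eq:dictionary}
\E_h(\ell-\tfrac\alpha\pi)=F_{2\ell-1}(-h),\qquad
\E_h(\ell)=F_{2\ell}(h),\qquad
\E_h(\ell+\tfrac\alpha\pi)=F_{2\ell+1}(h),
\end{equation}
and $\E_h(\alpha/\pi)=F_1(h)$. In each identity, one side is attained if and
only if the other is. Minimisers for $F_N(h)$ are always taken to be unfolded.
They are then critical points, because compactly supported variations of
$\phi$ remain in $\B_h(N)$.

Multiplying $f$ by a cut-off function on a large scale changes the energy
arbitrarily little, as $|m_1|$ stays away from $1$ near infinity. Placing two
such profiles far apart and using \eqref{eq:cross}, we obtain the
subadditivity property (cf.\ \cite[Remark 6]{IM19})
\begin{equation}\label{eq:subadd}
F_{N+M}(h)\le F_N(h)+F_M((-1)^Nh).
\end{equation}

\subsection{Three ways to construct competitors}

\paragraph{Convex combinations.}
Let $m_1=(1-t)m_1^0+tm_1^1$ with $t\in[0,1]$, and set
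$k^2=(1-t)|(m^0)'|^2+t|(m^1)'|^2$. The Cauchy--Schwarz inequality and the
concavity of $1-z^2$ give $(m_1')^2\le k^2(1-m_1^2)$. Hence
$\arccos m_1\in H^1_\loc(\R)$, with derivative bounded by $|k|$. The other
terms of the energy are quadratic in $m_1-h$. Therefore the energy is jointly
convex in $(m_1,h)$, and strictly so along segments on which $m_1-h$ varies.

\paragraph{Reflections.}
For $a\in\R$, let $m^\pm(x)=m(a\pm|x-a|)$. Using $v(a\pm|x-a|,y)$ as
extensions, we see that
\begin{equation}\label{eq:reflection}
E_h(m^+)+E_h(m^-)\le2E_h(m).
\end{equation}
In the case of equality these extensions are harmonic. They then coincide with
$v$ by analyticity, so $m_1$ is even about $a$.

\paragraph{Change of the field.}
For $s\in\R$ and $z\in[-1,1]$, let
\[
\lambda_s(z)=\frac1{\cosh s+z\sinh s},\qquad
T_s(z)=(z\cosh s+\sinh s)\lambda_s(z).
\]
Then $T_s(\pm1)=\pm1$ and $T_s(\tanh\tau)=\tanh(\tau+s)$. The map
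$m^s=(T_s(m_1),\lambda_s(m_1)m_2)$ takes values in $\Ss^1$, and
\[
|(m^s)'|=\lambda_s(m_1)|m'|,\qquad
T_s(z)-T_s(z')=\lambda_s(z)\lambda_s(z')(z-z').
\]
So in $\Phi(s)=E_{T_s(h)}(m^s)$, each of the three integrands of $E_h(m)$ is
multiplied by a product of at most four factors
$\lambda_s\in[e^{-|s|},e^{|s|}]$. It follows that, with a universal constant
$C$,
\begin{equation}\label{eq:Phi}
\Phi(s)\le e^{4|s|}\Phi(0)\quad\text{and}\quad|\Phi''(s)|\le C\Phi(0)
\qquad\text{for }|s|\le2 .
\end{equation}
In particular, $F_N$ is locally Lipschitz continuous in $(-1,1)$. Since
$\partial_s\lambda_s(z)=-z$ and $\partial_sT_s(z)=1-z^2$ at $s=0$, we also have
\begin{equation}\label{eq:Phi'}
\Phi'(0)=-\int_\R\left(m_1|m'|^2+(m_1^2-h^2)g\right)dx .
\end{equation}

\section{Critical points}

\subsection{A maximum principle}

For a harmonic function $u$ in $\R^2_+$ with sufficient decay, set
\[
\xi=u_x,\qquad\eta=u_y-\frac u{1+y},\qquad
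\Sigma_u(x,y)=\frac12\int_y^\infty(\eta^2-\xi^2)(x,t)\,dt .
\]
We have
\[
\eta_x=\xi_y-\frac\xi{1+y},\qquad\eta_y=-\xi_x-\frac\eta{1+y},
\]
and therefore $\eta\eta_x-\xi\xi_x=(\xi\eta)_y$. This gives
\begin{equation}\label{eq:gradSigma}
\nabla\Sigma_u=\left(-\xi\eta,\tfrac12(\xi^2-\eta^2)\right).
\end{equation}
Differentiating again, we find that
\begin{equation}\label{eq:Sigma}
\Delta\Sigma_u=\frac{\xi^2+\eta^2}{1+y}=\frac2{1+y}|\nabla\Sigma_u| .
\end{equation}
A function $Z$ with $|\Delta Z|\le2|\nabla Z|$ solves a linear equation
$\Delta Z=b\cdot\nabla Z$ with $|b|\le2$. The strong maximum principle and
Hopf's lemma therefore apply to solutions of \eqref{eq:Sigma} and to
differences of solutions.

\begin{proposition}\label{prop:monotone}
Let $h\in(-1,1]$ and let $m$ be a non-constant critical point of $E_h$. Then
$\Sigma_v(x,0)=\frac12\phi'(x)^2$, and $\Sigma_v>0$ in the closed half-plane.
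In particular, $\phi'$ has no zeros.
\end{proposition}

\begin{proof}
By \eqref{eq:decay}, the above calculations are valid for $u=v$, and
$\Sigma_v\to0$ at infinity by dominated convergence. On the boundary,
$\xi=-\phi'\sin\phi$ and $\eta=-g$. Hence \eqref{eq:EL} and
\eqref{eq:gradSigma} give $\partial_x\Sigma_v(x,0)=\phi'\phi''$. As both
$\Sigma_v(x,0)$ and $\phi'(x)$ vanish at infinity,
$\Sigma_v(x,0)=\frac12\phi'(x)^2$.

These boundary values are non-negative and not identically $0$. The strong
maximum principle implies $\Sigma_v>0$ in $\R^2_+$. If $\phi'(x_0)=0$, then
Hopf's lemma gives $\partial_y\Sigma_v(x_0,0)>0$. But $\xi(x_0,0)=0$, so
\eqref{eq:gradSigma} gives $\partial_y\Sigma_v(x_0,0)\le0$, a contradiction.
\end{proof}

\subsection{The mass of a critical point}

Let $|h|<1$ and let $m$ be a non-constant critical point. Since $\phi$ is
strictly monotone and $\sin\phi(\pm\infty)\ne0$, each tail of $f$ is monotone
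and has a strict sign. Our next aim is to relate these signs to the mass
\[
Q(m)=\int_\R f\,dx .
\]

\begin{lemma}\label{lem:mass}
The function $f$ is integrable, and $\Phi'(0)=-(1-h^2)Q(m)$.
\end{lemma}

\begin{proof}
Let $\chi\in C_0^\infty(\R;[0,1])$. We multiply \eqref{eq:EL} by
$\chi\sin\phi$, integrate by parts, and use
$1-h^2=\sin^2\phi+m_1^2-h^2$. The result is
\[
(1-h^2)\int\chi f=\int\chi\left(m_1|m'|^2+(m_1^2-h^2)g\right)
-\int\chi'f'-(1-h^2)\int f\Lambda\chi .
\]
The first integrand on the right is dominated by an $L^1$-function independent
of $\chi$. The other two terms are bounded by $C\|\chi'\|_{L^2}$, because
$\|\Lambda\chi\|_{L^2}=\|\chi'\|_{L^2}$. Letting $\chi$ exhaust one tail at a
time, with $\|\chi'\|_{L^2}$ bounded, we obtain $f\in L^1(\R)$. Now let
$\chi\to1$ with $\|\chi'\|_{L^2}\to0$ and compare with \eqref{eq:Phi'}.
\end{proof}

\begin{lemma}\label{lem:tails}
We have $Q(m)\ne0$, and both tails of $f$ have the sign of $Q(m)$.
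\end{lemma}

\begin{proof}
\step1{the mass does not vanish}
Let $r=(x^2+y^2)^{1/2}$ and consider the harmonic function
\[
w(x,y)=\int_0^\infty e^{-t}\frac{y+t}{x^2+(y+t)^2}\,dt .
\]
It is smooth in the closed half-plane away from the origin and satisfies
$|\nabla^kw|\le C_kr^{-1-k}$ and $w-w_y=y/r^2$. Hence $\Sigma_w$ solves
\eqref{eq:Sigma} and tends to $0$ at infinity. The function $\eta$ belonging
to $w$ vanishes on the boundary away from the origin. By \eqref{eq:gradSigma},
so does $\Sigma_w$. On the line $x=0$ we have $\xi=0$ and $y^2\eta\to-2$ as
$y\to\infty$. Thus $y^3\Sigma_w(0,y)\to2/3$.

By Proposition~\ref{prop:monotone}, there is $c>0$ with
$\Sigma_v\ge c\Sigma_w$ on the half-circle $r=1$. The maximum principle
extends this inequality to $r\ge1$. On the other hand, the Poisson formula and
dominated convergence give
\begin{equation}\label{eq:far}
\pi y\,v(0,y)\to Q(m),\qquad\pi y^2v_y(0,y)\to-Q(m)\qquad\text{as }y\to\infty .
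\end{equation}
If $Q(m)=0$, then $\Sigma_v(0,y)\le o(y^{-3})$, contradicting
$\Sigma_v\ge c\Sigma_w$.

\step2{the sign of the tails}
Fix a non-zero $\chi\in C_0^\infty((1,2);[0,1])$ and set
$\chi_R(x)=\chi(x/R)$. As the tail of $|f|$ is monotone and integrable,
$f(R)=o(1/R)$. For large $R$, equation \eqref{eq:EL} gives
\[
\left|\int\chi_Rg\right|
=\left|\int\phi'\Bigl(\frac{\chi_R}{\sin\phi}\Bigr)'\right|
\le C\int_R^\infty|\phi'|\le C'|f(R)|=o(1/R).
\]
Since $\Lambda\chi$ is bounded and continuous, it follows that
\[
R\int\chi_Rf=-\int f(x)(\Lambda\chi)(x/R)\,dx+o(1)
\longrightarrow\frac{Q(m)}\pi\int\frac{\chi(x)}{x^2}\,dx .
\]
So the right tail has the sign of $Q(m)$. The left tail is treated in the same
way.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
The first statement is part of Proposition~\ref{prop:monotone}. Suppose that
$|h|<1$ and $\deg(m)\in\Z$. Then the limits of $\phi$ agree modulo $2\pi$, and
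one is approached from above and the other from below. The two tails of $f$
thus have opposite signs, which contradicts Lemma~\ref{lem:tails}.
\end{proof}

This proof covers negative $h$ too. Hence $F_N(h)$ is never attained for even
$N$. If $N$ is odd and $m$ is a minimiser for $F_N(h)$, then $\phi'>0$, and
$a_1,\dots,a_N$ are the only points where $|m_1|=1$. Furthermore,
\eqref{eq:Phi} and Lemma~\ref{lem:mass} imply
\begin{equation}\label{eq:super}
F_N(h+t)\le F_N(h)-Q(m)\,t+O(t^2)\qquad\text{as }t\to0 .
\end{equation}

\section{Comparison with a single wall}

Throughout this section, $|h|<1$.

\subsection{Splitting of minimising sequences}

We use the following form of the concentration-compactness argument of
\cite[Theorem 16 and Proposition 18]{IM19}.

\begin{lemma}\label{lem:splitting}
For every $N\in\N$ there are odd numbers $N_1,\dots,N_J$ with sum $N$ such
that
\[
F_N(h)=\sum_{j=1}^JF_{N_j}((-1)^{j-1}h)
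\]
and every infimum on the right is attained. In particular, $F_1(h)$ is
attained.
\end{lemma}

\begin{proof}
Take a minimising sequence with points $a_1^i<\dots<a_N^i$. The exchange
energy bounds the gaps $a_{n+1}^i-a_n^i$ from below. Along a subsequence, each
gap converges or tends to $\infty$. The divergent gaps divide the points into
consecutive groups of sizes $N_1,\dots,N_J$. Translate the first point of the
$j$-th group to $0$ and pass to a limit $m^{(j)}$, weakly in $H^1_\loc$ and
locally uniformly. Then $E_h(m^{(j)})\ge F_{N_j}(h_j)$, where
$h_j=(-1)^{N_1+\dots+N_{j-1}}h$.

Windows of fixed length around different groups are eventually disjoint. We
apply lower semicontinuity on these windows (and on their squares for the
double integral) and let their length tend to $\infty$. This gives
$\sum_jE_h(m^{(j)})\le F_N(h)$. By \eqref{eq:subadd}, equality holds
throughout. So every $F_{N_j}(h_j)$ is attained, and consequently every $N_j$
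is odd.
\end{proof}

\subsection{Monotonicity of the harmonic extension}

\begin{lemma}\label{lem:lens}
If $m$ is a minimiser for $F_N(h)$, then $v_x\ge0$ in
$(-\infty,a_1]\times(0,\infty)$ and $v_x\le0$ in
$[a_N,\infty)\times(0,\infty)$.
\end{lemma}

\begin{proof}
As $N$ is odd, the second inequality follows from the first by reversing $x$.
If the first one fails, then after a translation we have $a_1>0$ and
$v_x(0,y_0)<0$ for some $y_0>0$. In the closed quadrant $\Omega=[0,\infty)^2$,
consider
\[
z(x,y)=v(x,y)-v(-x,y).
\]
Recall that $f'>0$ in $(-\infty,a_1)$ and in $(a_k,a_{k+1})$ for even $k$.
Thus $z(x,0)>0$ for $0<x\le a_1$. Also $z(a_n,0)\ne0$ for all $n$, because
$|m_1(-a_n)|<1$.

\step1{a nodal domain}
For small $\delta>0$, the segment $(0,\delta]\times\{y_0\}$ lies in a
connected component $\omega$ of $\{z<0\}\subset\Omega$. The harmonic function
$z$ vanishes on the $y$-axis and at infinity, so $\omega$ meets the $x$-axis
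by the maximum principle. Let
\[
x_0=\inf\{x:(x,0)\in\omega\}.
\]
Then $z(x_0,0)=0$. Hence $x_0>a_1$, and $x_0$ is none of the points $a_n$. Let
$k\ge1$ be the number of points $a_n$ below $x_0$.

We claim that $k$ is odd. Otherwise $k<N$ and $x_0\in(a_k,a_{k+1})$, so that
$z_x(x_0,0)=f'(x_0)+f'(-x_0)>0$. Then $z(\cdot,0)$ is positive immediately to
the right of $x_0$, contrary to the definition of $x_0$.

\step2{the set to be reflected}
Choose $(x_1,0)\in\omega$ such that $[x_0,x_1]$ contains no $a_n$. Join
$(0,y_0)$ to $(x_1,0)$ by a simple arc that lies in $\omega$ except for its
initial point, and in the open quadrant except for its endpoints. This arc
cuts off a bounded part of $\Omega$, whose intersection with the $x$-axis is
$[0,x_1)\times\{0\}$. No component of $\{z\ne0\}$ other than $\omega$ meets
the arc. Let $U$ be the union of those components that lie in the bounded
part. Then $U$ is bounded and relatively open in $\Omega$, the function $z$
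vanishes on its relative boundary, and $(a_n,0)\in U$ if and only if $n\le k$.

\step3{a second minimiser}
Define $\tilde v(x,y)=v(-x,y)$ if $(|x|,y)\in U$ and $\tilde v=v$ otherwise.
Let $\tilde m_1=h+\tilde v(\cdot,0)$. The two definitions agree on the
interface, so $\tilde v$ and $\arccos\tilde m_1$ are Lipschitz continuous. We
have only reflected $v$ within a symmetric set. Therefore the exchange energy,
the anisotropy energy, and the Dirichlet integral of the extension are all
unchanged.

Because $k$ is odd, $\tilde m_1$ takes the values $1,-1,\dots,1$ at the $N$
points
\[
-a_k<\dots<-a_1<a_{k+1}<\dots<a_N .
\]
Hence $\tilde m\in\B_h(N)$. If $\tilde v$ were not harmonic, then
$E_h(\tilde m)<F_N(h)$. So $\tilde v$ is harmonic. It agrees with $v$ outside
a bounded set, and thus everywhere. This contradicts $z(a_1,0)\ne0$.
\end{proof}

\subsection{A lower bound for the mass}

\begin{proposition}\label{prop:comparison}
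Let $m$ be a minimiser for $F_N(h)$ and $\bar m$ a minimiser for $F_1(h)$.
Then $Q(m)\ge Q(\bar m)$.
\end{proposition}

\begin{proof}
Bars denote quantities belonging to $\bar m$. We translate so that
$a_1=\bar a_1=0$. By Lemma~\ref{lem:lens}, $v_x\ge0$ and $\bar v_x=0$ on the
positive $y$-axis. Let $\psi=\max\{\bar v-v,0\}$ in the quadrant
$\Omega_-=(-\infty,0)\times(0,\infty)$.

On $(-\infty,0)$, set $\sigma=m_1'/m_2^2=-\phi'/\sin\phi$. Equation
\eqref{eq:EL} says that $\sigma'=g+\sigma^2m_1$, and the same holds for
$\bar\sigma$. Where the boundary values of $\psi$ are positive, they equal
$\bar m_1-m_1$, and we compute
\[
\bigl((\sigma-\bar\sigma)\psi\bigr)'
=(g-\bar g)\psi-\tfrac12(\sigma-\bar\sigma)^2(m_2^2+\bar m_2^2)
-\tfrac12(\sigma^2+\bar\sigma^2)\psi^2 .
\]
Thus $((\sigma-\bar\sigma)\psi)'\le(g-\bar g)\psi$ almost everywhere in
$(-\infty,0)$. The function $(\sigma-\bar\sigma)\psi$ tends to $0$ at
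$-\infty$. It also tends to $0$ at $0$, since $\sigma,\bar\sigma=O(1/|x|)$ and
$\psi(x,0)=O(x^2)$. Hence
\[
\int_{-\infty}^0(\bar g-g)\,\psi(x,0)\,dx\le0 .
\]
Green's formula now gives
\begin{multline*}
\int_{\Omega_-}|\nabla\psi|^2+\int_{-\infty}^0\psi(x,0)^2\,dx\\
=\int_{-\infty}^0(\bar g-g)\,\psi(x,0)\,dx
+\int_0^\infty\bigl((\bar v_x-v_x)\psi\bigr)(0,y)\,dy\le0 .
\end{multline*}
There is no contribution from infinity, by \eqref{eq:decay} and because on the
line at height $y$ the $L^2$-norms of $\psi$ and $\nabla(\bar v-v)$ are $O(1)$
and $O(1/y)$, respectively. So $v\ge\bar v$ in $\Omega_-$, and the claim
follows from \eqref{eq:far}.
\end{proof}

Taking $N=1$, we see that all minimisers for $F_1(h)$ have the same mass. We
denote it by $q(h)$. For $h\ge0$, a small wall has mass $q(h)$ and a large
wall has mass $-q(-h)$.

\begin{corollary}\label{cor:q}
The function $F_1$ is strictly convex and differentiable, with $F_1'=-q$. In
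particular, $q$ is strictly decreasing.
\end{corollary}

\begin{proof}
Take minimisers for two different fields, both with $a_1=0$. The corresponding
functions $f$ differ at $0$, so convex combinations give strict convexity. A
convex function satisfying \eqref{eq:super} is differentiable at $h$, with
derivative $-q(h)$.
\end{proof}

\section{Proofs of the main results}

\subsection{Non-existence for weak fields}

We first estimate the energy between two consecutive walls. For $L>0$,
consider even, $2L$-periodic functions $\theta\in H^1_\loc(\R;[0,\pi])$ with
$\theta(0)=0$ and $\theta(L)=\pi$. With $f=\cos\theta-h$, let
\[
K_h(\theta)=\frac12\int_0^L\left((\theta')^2+f^2\right)dx
+\frac1{4\pi}\int_0^L\int_\R\frac{(f(s)-f(t))^2}{(s-t)^2}\,ds\,dt ,
\]
and let $\kappa_L(h)$ be the minimum of $K_h$, which exists by the direct
method. Expansion in a cosine series shows that the last term is the least
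value of $\frac12\int|\nabla u|^2$ among all extensions $u$ of $f|_{(0,L)}$ to
the half-strip $(0,L)\times(0,\infty)$.

\begin{lemma}\label{lem:cell}
There is $H_0>0$ such that $2\kappa_L(h)>F_1(h)+F_1(-h)$ for all $L>0$ and
$|h|\le H_0$.
\end{lemma}

\begin{proof}
Replacing $\theta(x)$ by $\pi-\theta(L-x)$ shows that $\kappa_L$ is even.
Suppose that $0\le h\le\frac12$ and $2\kappa_L(h)\le F_1(h)+F_1(-h)$. Then
$\kappa_L(h)$ is bounded by a universal constant.

We may choose a minimiser $\theta$ that is non-decreasing in $[0,L]$. Indeed,
on the circle $\R/2L\Z$ the double integral has the kernel
$(\pi/2L)^2\sin^{-2}(\pi(s-t)/2L)$, which decreases with the distance. For any
bounded kernel $k$ with this property, $\iint f(s)f(t)k(s-t)$ does not
decrease under symmetric decreasing rearrangement of $f$ \cite{BT}. Truncating
the kernel, we see that the nonlocal term does not increase. By the
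P\'olya--Szeg\H o inequality, the local terms do not increase either.

Choose $b\in(0,L)$ with $f(b)=0$. Let $u_+=f$ on $[-b,b]$ and
$u_-=-f(\cdot+L)$ on $[b-L,L-b]$, both extended by $0$. Set $M_\pm=\int u_\pm$.

\step1{the two masses are comparable}
By joint convexity, $\kappa_L$ is convex. As
$K_{h+t}(\theta)=K_h(\theta)-t\int_0^Lf+Lt^2/2$, it is differentiable at $h$,
and
\[
2\kappa_L'(h)=-2\int_0^Lf\,dx=M_--M_+ .
\]
Since $\kappa_L$ is even, this number is non-negative, and it is $0$ if $h=0$.

For $h>0$, let $\Phi(s)=K_{T_s(h)}(\arccos T_s(\cos\theta))$. The estimates
\eqref{eq:Phi} hold for this function with the same proof. We have
$\Phi(s)\ge\kappa_L(T_s(h))$, with equality at $s=0$. Hence
$\Phi'(0)=(1-h^2)\kappa_L'(h)$. For $s_0=-2\artanh h\in[-2,0)$ we have
$T_{s_0}(h)=-h$, and thus
\[
\Phi(0)=\kappa_L(-h)\le\Phi(s_0)\le\Phi(0)+s_0\Phi'(0)+Cs_0^2 .
\]
It follows that $0\le M_--M_+\le Ch$, with $C$ independent of $L$.

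Moreover, $u_+(0)\ge\frac12$ and $\|u_+'\|_{L^2}$ is universally bounded, so
$M_+$ has a universal positive lower bound. Therefore $M_+\le M_-\le2M_+$ if
$h\le H_0$, for a suitable universal $H_0\in(0,\frac12]$.

\step2{repulsion dominates}
Let $m^\pm$ be maps with $m_1^\pm=h\pm u_\pm$. Then $E_h(m^\pm)\ge F_1(\pm h)$.
The function $f$ is the sum of the translates of $u_+-u_-(\cdot-L)$ by
multiples of $2L$. Expanding the quadratic form with \eqref{eq:cross}, we
obtain
\[
2K_h(\theta)=E_h(m^+)+E_h(m^-)+\frac1\pi(2I-I_+-I_-),
\]
where $I$ and $I_\pm$ are defined in Lemma~\ref{lem:interaction} in the
appendix. By that lemma, the last term is positive if $h\le H_0$. This
contradicts our assumption.
\end{proof}

\begin{proposition}\label{prop:weak}
If $|h|\le H_0$ and $N\ge2$, then $F_N(h)=\sum_{n=1}^NF_1((-1)^{n-1}h)$, and
this infimum is not attained.
\end{proposition}

\begin{proof}
Given $m\in\B_h(N)$, cut $\R^2_+$ along the lines $x=a_n$ and distribute the
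energy among the pieces. By reflection, the two quadrants carry at least
$\frac12F_1(h)$ and $\frac12F_1((-1)^{N-1}h)$. The $n$-th half-strip carries at
least $\kappa_{a_{n+1}-a_n}(h)$. By Lemma~\ref{lem:cell}, $E_h(m)$ is strictly
larger than the stated sum. By \eqref{eq:subadd}, $F_N(h)$ is at most this
sum.
\end{proof}

In view of \eqref{eq:dictionary}, this proves statement 2 of
Theorem~\ref{thm:non-existence}.

\subsection{Non-existence for all fields}

\begin{proposition}\label{prop:outer}
Let $N\ge3$ be odd and $h\in[0,1)$. Then $F_N(h)=F_{N-2}(-h)+2F_1(h)$, and
this infimum is not attained.
\end{proposition}

\begin{proof}
We argue by induction, assuming the statement for all odd $N'$ with
$3\le N'<N$ and all $h\in[0,1)$. Define the locally Lipschitz functions
\[
P(h)=F_{N-2}(-h)+2F_1(h),\qquad D(h)=P(h)-F_N(h).
\]
By \eqref{eq:subadd}, $D\ge0$. Dropping the points $a_1$ and $a_N$ shows that
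$F_N(h)\ge F_{N-2}(-h)$. Hence $D(h)\le2F_1(h)$, and so $D(h)\to0$ as
$h\nearrow1$ by Lemma~\ref{lem:single} in the appendix.

\step1{the derivative of $P$}
Fix $h\in(0,1)$ and apply Lemma~\ref{lem:splitting} to $F_{N-2}(-h)$. The
number of pieces is odd, say $2k+1$. The $k$ pieces with even index are
minimisers for the field $h$, so they are single walls by the induction
hypothesis. The other $k+1$ pieces are minimisers for the field $-h$. By
Proposition~\ref{prop:comparison}, their masses add up to some
$S\ge(k+1)q(-h)$. Using \eqref{eq:subadd}, and \eqref{eq:super} for each
piece, we obtain
\[
F_{N-2}(-h-t)\le F_{N-2}(-h)+(S-kq(h))\,t+O(t^2)
\]
for $t$ of either sign. Corollary~\ref{cor:q} gives $q(-h)\ge q(h)$, and
therefore $S-kq(h)\ge q(-h)$. Consequently,
\begin{equation}\label{eq:P'}
P'(h)\ge q(-h)-2q(h)\qquad\text{for almost every }h\in(0,1).
\end{equation}

\step2{we show that $D=0$}
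Suppose that $F_N(h)$ is not attained. Then Lemma~\ref{lem:splitting} gives
$J\ge3$ pieces. The first and the last are single walls by the induction
hypothesis. By \eqref{eq:subadd}, the energies of the others add up to at
least $F_{N-2}(-h)$. Hence $D(h)=0$.

So $F_N(h)$ is attained wherever $D(h)>0$. At almost every such point,
\eqref{eq:super} and Proposition~\ref{prop:comparison} give
$F_N'(h)\le-q(h)$, and then \eqref{eq:P'} implies
\[
D'(h)\ge q(-h)-q(h)\ge0 .
\]
If $D(h_0)>0$ for some $h_0$, it follows that $D\ge D(h_0)$ throughout
$[h_0,1)$. This is impossible, as $D(h)\to0$ for $h\nearrow1$.

\step3{there is no minimiser}
For $h=0$, this is contained in Proposition~\ref{prop:weak}. Suppose that
$F_N(h)$ is attained for some $h\in(0,1)$. We now know that $F_N=P$, so
\eqref{eq:P'} and the monotonicity of $q$ give
\[
F_N(h+t)-F_N(h)\ge(q(-h)-2q(h))\,t\qquad\text{for small }t>0 .
\]
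By \eqref{eq:super} and Proposition~\ref{prop:comparison}, the left-hand side
is at most $-q(h)t+O(t^2)$. Hence $q(-h)\le q(h)$, which contradicts
Corollary~\ref{cor:q}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non-existence}]
Only statement 1 remains. Proposition~\ref{prop:outer} and
\eqref{eq:dictionary} give the assertions about $\ell+\alpha/\pi$. By
\eqref{eq:subadd},
\[
F_{2\ell+1}(h)\le F_{2\ell}(h)+F_1(h)\le F_{2\ell-1}(-h)+2F_1(h).
\]
The outer expressions are equal, which proves the formula for $\E_h(\ell)$.
This infimum is not attained, by Theorem~\ref{thm:structure}.
\end{proof}

\subsection{Existence}

Fix $h\in[0,1)$. We set $e_0=0$ and, for $\ell\in\N$,
\[
e_\ell=\E_h(\ell)=F_{2\ell-1}(-h)+F_1(h).
\]

\begin{lemma}\label{lem:concave}
The sequence $(e_\ell)_{\ell\ge0}$ is concave. For $\ell\ge2$, the following
holds.
\begin{enumerate}
\item If $F_{2\ell-1}(-h)$ is attained, then $e_{\ell-1}+e_{\ell+1}<2e_\ell$.
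\item If $e_\ell<\ell e_1$, then $F_{2\ell-1}(-h)$ is attained.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $e_2\le2e_1$ by \eqref{eq:subadd}. Let $\ell\ge2$ and
$m\in\B_{-h}(2\ell-1)$. Reflection at $a_{\ell-1}$ produces
$m^-\in\B_{-h}(2\ell-3)$ and $m^+\in\B_{-h}(2\ell+1)$. So
\eqref{eq:reflection} implies $e_{\ell-1}+e_{\ell+1}\le2e_\ell$. If $m$ is a
minimiser, then it has exactly $\ell-2$ walls to the left of $a_{\ell-1}$ and
$\ell$ walls to the right. Thus $m_1$ is not even about this point, and the
inequality is strict.

Now suppose that $F_{2\ell-1}(-h)$ is not attained. In the splitting given by
Lemma~\ref{lem:splitting}, the pieces with even index are single walls, by
Proposition~\ref{prop:outer}. Hence there are $k\ge2$ and
$\ell_1,\dots,\ell_k\in\N$ with sum $\ell$ such that
\[
F_{2\ell-1}(-h)=\sum_{i=1}^kF_{2\ell_i-1}(-h)+(k-1)F_1(h).
\]
In other words, $e_\ell=\sum_ie_{\ell_i}$. Concavity gives
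$e_{\ell_i}\ge(\ell_i/\ell)e_\ell$, so equality holds for each $i$. A concave
sequence that meets its chord at an interior point is linear. Therefore
$e_\ell=\ell e_1$.
\end{proof}

\begin{lemma}\label{lem:criterion}
If $q(-h)>8q(h)$, then $e_2<2e_1$.
\end{lemma}

\begin{proof}
We use the following localisation result \cite[Corollary 13]{IM19}, based on
the construction in \cite[Proposition 2.1]{IM17}. If $m$ is a minimiser in
$\A_h(d)$, then there is $\beta>0$ such that for all large $R$ there is a map
$\tilde m\in\A_h(d)$ with $\tilde m_1=m_1$ in $[-R/2,R/2]$, with
$\tilde m_1=h$ outside $[-R,R]$, with $|\tilde m_1-h|\le|m_1-h|$ everywhere,
and with $E_h(\tilde m)\le E_h(m)+R^{-2-\beta}$.

Let $f_R^+$ and $f_R^-$ be the functions $\tilde m_1-h$ obtained from a small
and a large wall, respectively. Consider the profile
\[
m_1=h+f_R^-(\cdot+3R)+f_R^++f_R^-(\cdot-3R).
\]
By \eqref{eq:cross} and dominated convergence, the sum of the three cross
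terms in its energy is
\[
\frac1{9\pi R^2}\left(2q(h)q(-h)-\tfrac14q(-h)^2+o(1)\right)
\qquad\text{as }R\to\infty .
\]
This is negative and dominates $3R^{-2-\beta}$ for large $R$. Hence
$F_3(-h)<2F_1(-h)+F_1(h)$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:existence}]
Suppose that $\E_h(\ell-\alpha/\pi)$ is attained for some $\ell\ge2$. By
Lemma~\ref{lem:concave}, the concave sequence $(e_j)$ is not linear on
$\{0,\dots,\ell+1\}$. Thus $e_{\ell+1}<(\ell+1)e_1$, and
$\E_h(\ell+1-\alpha/\pi)$ is attained as well. This proves statement 1.

For $h=1$, statement 2 is \cite[Corollary 2]{IM19}. For $h<1$, the case
$\ell=1$ is covered by Lemma~\ref{lem:splitting}. By statement 1 and
Lemmas~\ref{lem:concave} and \ref{lem:criterion}, it remains to verify that
$q(-h)>8q(h)$. Since $q$ is decreasing, it is enough to do so for
$h=\cos\frac1{10}>0.995$.

Lemma~\ref{lem:single} gives
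\[
F_1(0)\le3,\qquad F_1(-h)\ge2\pi h,\qquad
F_1(\cos\tfrac15)\le\tfrac{11}{10}\cdot\tfrac23\cdot5^{-3}<0.0059 .
\]
Furthermore, $\cos\frac1{10}-\cos\frac15>0.0149$. The convexity of $F_1$ now
yields
\[
q(-h)\ge\frac{F_1(-h)-F_1(0)}h\ge2\pi-\frac3h>3.2,\qquad
q(h)\le\frac{F_1(\cos\frac15)}{h-\cos\frac15}<0.4 .
\]
This completes the proof.
\end{proof}

\appendix
\section{Technical lemmas}

\begin{lemma}\label{lem:interaction}
Let $b_\pm>0$ and $L=b_++b_-$. Let $u_\pm\in H^1(\R)$ be even, non-negative,
non-increasing in $[0,\infty)$, and supported in $[-b_\pm,b_\pm]$. Suppose that
their integrals satisfy $0<M_+\le M_-\le2M_+$. Define
\[
I=\sum_{k=0}^\infty\iint\frac{u_+(s)u_-(t)}{((2k+1)L+t-s)^2}\,ds\,dt,\qquad
I_\pm=\sum_{k=1}^\infty\iint\frac{u_\pm(s)u_\pm(t)}{(2kL+t-s)^2}\,ds\,dt .
\]
Then $I_++I_-<2I$.
\end{lemma}

\begin{proof}
The number $I$ is positive, and it is finite by \eqref{eq:cross}. Fix $t$ with
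$|t|<b_-$ and set $d=L+t\in(0,2L)$. If $\varphi$ is convex on $[-L,L]$, then
$\varphi(s)+\varphi(-s)$ is non-decreasing in $[0,L]$. So Chebyshev's integral
inequality gives $\int u_-\varphi\le\frac{M_-}{2L}\int_{-L}^L\varphi$. Hence
\[
\sum_{k=1}^\infty\int\frac{u_-(s)\,ds}{(2kL+t-s)^2}
\le\frac{M_-}{2L}\int_L^\infty\frac{ds}{(t+s)^2}=\frac{M_-}{2Ld}.
\]
On the other hand, Jensen's inequality and the trapezoidal rule for convex
functions give
\[
\sum_{k=0}^\infty\int\frac{u_+(s)\,ds}{((2k+1)L+t-s)^2}
\ge\sum_{k=0}^\infty\frac{M_+}{(d+2kL)^2}
\ge M_+\left(\frac1{2Ld}+\frac1{2d^2}\right)\ge\frac32\cdot\frac{M_+}{2Ld}.
\]
Multiplying by $u_-(t)$ and integrating, we obtain $I_-\le\frac23\rho I$,
where $\rho=M_-/M_+\in[1,2]$. Exchanging the roles of $u_+$ and $u_-$ gives
$I_+\le\frac23\rho^{-1}I$. Thus $I_++I_-\le\frac53I$.
\end{proof}

\begin{lemma}\label{lem:single}
Let $\mu(\alpha)=2(\sin\alpha-\alpha\cos\alpha)$. Then
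$F_1(\cos\alpha)\ge\mu(\alpha)$ for $0<\alpha<\pi$. If $0<\alpha\le\pi/2$, then
\[
F_1(\cos\alpha)\le\left(1+\tfrac12\sin\alpha\right)\mu(\alpha),\qquad
\mu(\alpha)\le\tfrac23\alpha^3,\qquad\mu(\pi-\alpha)\ge2\pi\cos\alpha .
\]
\end{lemma}

\begin{proof}
For $h=\cos\alpha$ and $m\in\B_h(1)$, we have
\[
E_h(m)\ge\int_\R|\theta'||\cos\theta-h|\,dx
\ge2\int_0^\alpha(\cos t-h)\,dt=\mu(\alpha).
\]
For the upper bound, let $\phi$ solve $\phi'=\cos\phi-h$ with $\phi(0)=0$.
Then $\|\phi'\|_{L^2}^2=\|f\|_{L^2}^2=\mu(\alpha)$. As $|\phi|<\alpha\le\pi/2$,
\[
\scp ff\le\|f\|_{L^2}\|f'\|_{L^2}\le\mu(\alpha)\sin\alpha .
\]
The last two inequalities follow from $\mu(\alpha)=2\int_0^\alpha t\sin t\,dt$
and $\mu(\pi-\alpha)=\mu(\alpha)+2\pi\cos\alpha$.
\end{proof}

\end{document}
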